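\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LF}{\mathcal{F}}
\newcommand{\LZ}{\mathcal{Z}}
\newcommand{\LE}{\mathcal{E}}
\newcommand{\LI}{\mathcal{I}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\chamber}{\mathfrak{X}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\title{Coulomb gas integrals for all $\kappa>0$:\\ positivity and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
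\maketitle

\begin{abstract}
Feng, Liu, Peltola, and Wu determined the sign of the Coulomb gas integrals indexed by link patterns for $\kappa\in(0,8)$. In that range, the integrals with at least two links change sign exactly when the fugacity $-2\cos(4\pi/\kappa)$ is negative. We complete the sign diagram to all $\kappa>0$. For $\kappa>8$ the fugacity is negative, but we prove that the integrals have no zeros. Up to sign, they are therefore multiple $\SLE_\kappa$ partition functions for every $\kappa>8$ and every link pattern.

Second, throughout the range in which the integrals have no zeros, we determine their size up to multiplicative constants, uniformly on the configuration space. The answer is an explicit product of powers, whose form changes at $\kappa=8,12,16,\ldots$. At $\kappa=12,16,\ldots$ it carries logarithmic corrections, which we identify exactly.
\end{abstract}

\tableofcontents

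\section{Introduction}

Coulomb gas integrals are explicit solutions to the BPZ equations of multiple Schramm--Loewner evolutions~\cite{Dub06,FK15,KP16}. To drive a Loewner chain, such a solution must have no zeros~\cite{Dub07}. This is hard to read off from the formula, because the integrand is complex-valued as soon as two contours are nested. Feng, Liu, Peltola, and Wu~\cite{FLPW24} settled the question for $\kappa\in(0,8)$ by expanding the integrals in pure partition functions. The integrals make sense for every $\kappa>0$, and this article treats the whole range. We state the sign diagram in Section~\ref{subsec:sign} and its quantitative form in Section~\ref{subsec:bounds}.

\subsection{Coulomb gas integrals and their sign}\label{subsec:sign}

Fix $N\ge1$, put $n=2N$, and let $\chamber=\chamber_n=\{x\in\R^n: x_1<\cdots<x_n\}$. Let $\LP_N$ be the set of planar link patterns $\beta=\{\{a_1,b_1\},\ldots,\{a_N,b_N\}\}$, ordered so that $a_1<\cdots<a_N$ and $a_r<b_r$. For $\kappa>0$, write
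\[
\theta=\frac4\kappa,\qquad K=\frac\kappa4,\qquad h=\frac{6-\kappa}{2\kappa},\qquad \nu=-2\cos(\pi\theta),\qquad \Delta(x)=\prod_{i<j}(x_j-x_i).
\]
The \emph{Coulomb gas integral} of~\cite[Definition~1.4]{FLPW24} is
\begin{equation}\label{eq:def}
\LF_\beta(x)=\Big(\frac{\nu\,\Gamma(2-2\theta)}{4\sin^2(\pi\theta)\,\Gamma(1-\theta)^2}\Big)^{N}\Delta(x)^{\theta/2}\oint\cdots\oint\Phi\,\ud u_1\cdots\ud u_N,
\qquad
\Phi=\prod_{r<q}(u_q-u_r)^{2\theta}\prod_{r,i}(u_r-x_i)^{-\theta}.
\end{equation}
The variables $u_r$ run over disjoint Pochhammer contours around the pairs $x_{a_r},x_{b_r}$. The branch of $\Phi$ is positive when $u_r\in(x_{a_r},x_{a_r+1})$ for all $r$. For $\kappa\in(0,8)$ with $8/\kappa\in\mathbb Z$, one uses the analytic extension in $\kappa$ from~\cite[Theorem~1.5]{FLPW24}. These functions satisfy the BPZ equations
\begin{equation}\label{eq:PDE}
\Big[\frac\kappa2\partial_j^2+\sum_{i\ne j}\Big(\frac2{x_i-x_j}\partial_i-\frac{2h}{(x_i-x_j)^2}\Big)\Big]\LF_\beta=0,\qquad 1\le j\le n,
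\end{equation}
and they are M\"obius covariant with weight $h$ at each point. A positive function with these two properties is called a \emph{multiple $\SLE_\kappa$ partition function}.

\begin{theorem}\label{thm:sign}
For every $N\ge1$ and $\beta\in\LP_N$, the function $\LF_\beta$ is real-analytic in $\kappa\in(0,\infty)$, and its sign is as follows.
\begin{itemize}
\item[\textnormal{(POS)}] If $\nu>0$ \textbf{or} $\kappa>8$, then $\nu^{-N}\LF_\beta>0$ on $\chamber$.
\item[\textnormal{(NUL)}] If $\nu=0$, then $\LF_\beta\equiv0$.
\item[\textnormal{(SGN)}] If $\nu<0$, $\kappa<8$, and $N\ge2$, then $\LF_\beta$ takes both signs on $\chamber$.
\end{itemize}
In particular, $(-1)^N\LF_\beta$ is a multiple $\SLE_\kappa$ partition function for every $\kappa>8$.
\end{theorem}

For $\kappa<8$, this is~\cite[Theorem~1.5]{FLPW24}. At $\kappa=8$ the prefactor in~\eqref{eq:def} vanishes, and the renormalized integrals are positive by the work of Liu, Peltola, and Wu on spanning trees~\cite{LPW25}. The new part is $\kappa>8$. The proof for $\kappa<8$ rests on the expansion~\cite[Proposition~1.11]{FLPW24}
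\begin{equation}\label{eq:meander}
\LF_\beta=\sum_{\alpha\in\LP_N}\nu^{\mathrm{loops}(\alpha,\beta)}\LZ_\alpha,\qquad \kappa\in(0,8),
\end{equation}
where the pure partition functions $\LZ_\alpha$ are positive and $\mathrm{loops}(\alpha,\beta)$ counts the loops of the meander formed by $\alpha$ and $\beta$. For $\kappa>8$ we have $\nu<0$, so these coefficients have both signs and another argument is needed.

\subsection{Sharp bounds}\label{subsec:bounds}

The Kac weight of $k$ fused curves is $h_k:=h_{1,k+1}=\theta k(k+2)/4-k/2$. Thus $h_0=0$, $h_1=h$, and
\begin{equation}\label{eq:increment}
h_k-h_{k-2}=\theta(k-K).
\end{equation}
For an integer $k\ge0$, set
\[
h_*(k)=\min\{h_l:\ 0\le l\le k,\ l\equiv k \bmod 2\}.
\]
Call $k$ \emph{resonant} if this minimum is attained twice. This never happens for $\kappa<8$. For $\kappa>8$, it happens exactly when $K$ is an integer and $k\in\{K,K+2,\ldots\}$.

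Draw the links of $\beta$ as semicircles in the upper half-plane $\HH$. They cut $\HH$ into $N+1$ \emph{faces}. For two faces $G,G'$, let $k(G,G')$ be the number of links separating them. When $k(G,G')\ge2$, put
\[
\LE(G,G')=\int_{\partial G\cap\R}\int_{\partial G'\cap\R}\frac{\ud s\,\ud t}{(s-t)^2}.
\]
This is the logarithm of a product of cross-ratios. With products over unordered pairs of faces, define
\begin{equation}\label{eq:W}
W_\beta=\prod_{\{a,b\}\in\beta}|x_b-x_a|^{-2h}\prod_{k=k(G,G')\ge2}e^{(kh-h_*(k))\,\LE(G,G')},
\qquad
\Lambda_\beta=\prod_{k(G,G')\text{ resonant}}\big(1+\LE(G,G')\big).
\end{equation}
The function $W_\beta$ is a product of powers of the differences $x_j-x_i$. For $\kappa\neq8$, we have $\Lambda_\beta\equiv1$ unless $\kappa\in\{12,16,\ldots,4N\}$.

\begin{theorem}\label{thm:bounds}
Suppose that $\nu>0$ or $\kappa>8$. There is a constant $C=C(N,\kappa)$ such that
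\[
C^{-1}\,W_\beta(x)\Lambda_\beta(x)\;\le\;\nu^{-N}\LF_\beta(x)\;\le\;C\,W_\beta(x)\Lambda_\beta(x),\qquad x\in\chamber,\ \beta\in\LP_N.
\]
\end{theorem}

This replaces the one-sided power-law bound in~\cite[Theorem~1.5]{FLPW24} by the exact order of magnitude. It holds however many points collide, and on however many scales.

\begin{example}
For $\kappa<8$, we have $W_\beta=\prod_{i<j}(x_j-x_i)^{2h(-1)^{j-i}}$, whatever $\beta$ is. For $\kappa>8$, the bound depends on $\beta$. For instance, for $\beta=\{\{1,2\},\{3,4\}\}$ and $\kappa>8$,
\[
W_\beta=\big((x_2-x_1)(x_4-x_3)\big)^{-2h}\Big(\frac{(x_3-x_2)(x_4-x_1)}{(x_3-x_1)(x_4-x_2)}\Big)^{2/\kappa}.
\]
The first logarithm appears for $\kappa=12$ and $\beta=\{\{1,6\},\{2,5\},\{3,4\}\}$, where
\[
\Lambda_\beta=1+\log\frac{(x_4-x_1)(x_6-x_3)}{(x_3-x_1)(x_6-x_4)}.
\]
\end{example}

The substance of Theorem~\ref{thm:bounds} is again the range $\kappa>8$. The case $\kappa<8$ is a short deduction from known facts, and for $\kappa=3$ it is due to Peltola and Wu~\cite{PW23}. We do not describe the zero set in the case (SGN), and we do not treat negative $\kappa$.

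\paragraph*{Related work and method.}
The role of the weights $h_k$ as fusion exponents is well known; see~\cite{Pel20} for irrational $\kappa$. Chen, Huang, and Wu~\cite{CHW26} recently classified the linear solution spaces of~\eqref{eq:PDE}, and they list the values $\kappa\ge8$ at which two scaling exponents coincide. Zhan~\cite{Zhan26} obtained series formulas and boundary regularity for the pure partition functions with $N=3$ and $\kappa<8$. There, positivity is deduced from boundary positivity by a probabilistic argument.

We use the observation, going back to Cardy~\cite{Car03} (see~\cite{Zhang25} for the chordal case), that the sum of the BPZ operators is conjugate to the generator of Dyson Brownian motion. For $\kappa>8$, this process reaches the walls $x_j=x_{j+1}$. After removing an explicit factor, the Coulomb gas integral is harmonic for it and vanishes on the walls with $\{j,j+1\}\in\beta$. On every other wall, its flux is a Coulomb gas integral with one link fewer, and it has the sign of a source. Positivity then follows by induction from a maximum principle, for which we exhibit a supersolution. The lower bound comes from choosing a suitable source at a suitable scale. The analytic tools are classical: power counting by sectors, logarithmic cutoffs, Hopf barriers, and Harnack's inequality.

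\paragraph*{Outline of this article.}
Section~\ref{sec:CGI} contains upper bounds and the flux formula. We prove Theorem~\ref{thm:sign} in Section~\ref{sec:pos}, derive lower bounds in Section~\ref{sec:lower}, and finish the proof of Theorem~\ref{thm:bounds} in Section~\ref{sec:finish}. Constants in $\lesssim$, $\asymp$, and $O(1)$ depend only on $N$ and $\kappa$, except in statements made near a fixed point.

\section{Coulomb gas integrals for $\kappa>4$}\label{sec:CGI}

\subsection{Line integrals and the Dyson operator}

Let $\kappa>4$, that is, $\theta\in(0,1)$. Collapsing the Pochhammer contours gives
\begin{equation}\label{eq:line}
\LF_\beta=\hat C^N\Delta^{\theta/2}f_\beta,\qquad
\hat C=\frac{\nu\,\Gamma(2-2\theta)}{\Gamma(1-\theta)^2},\qquad
f_\beta(x)=\int_{x_{a_1}}^{x_{b_1}}\cdots\int_{x_{a_N}}^{x_{b_N}}\Phi\,\ud u_1\cdots\ud u_N,
\end{equation}
where the paths are disjoint arcs in $\HH$; see~\cite{FPW24} and~\cite[Lemma~2.8]{FLPW24}. The function $f_\beta$ and its $x$-derivatives are real-analytic in $\theta\in(0,1)$. Hence the following facts, proved in~\cite{FLPW24} for $\kappa<8$, hold for all $\kappa>4$. The function $\LF_\beta$ is real and solves~\eqref{eq:PDE}. For every M\"obius automorphism $\varphi$ of $\HH$ with no pole among the $x_i$,
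\begin{equation}\label{eq:COV}
\LF_\beta(x)=\prod_i\varphi'(x_i)^h\,\LF_{\varphi(\beta)}(\varphi(x)),
\end{equation}
where the image points and the pattern are relabeled cyclically~\cite[Proposition~2.2]{FLPW24}. The function $W_\beta$ satisfies~\eqref{eq:COV} too, and each $\LE(G,G')$ is M\"obius invariant.

The function $f_\beta$ is translation invariant and homogeneous of degree $Np$, where
\[
p=1-(N+1)\theta.
\]
In terms of $f_\beta$, the equations~\eqref{eq:PDE} read $D_jf_\beta=0$, with $D_j=\partial_j^2+\theta\sum_{i\ne j}(x_j-x_i)^{-1}(\partial_j-\partial_i)$. Summing over $j$ gives
\begin{equation}\label{eq:L}
Lf_\beta=0,\qquad L=\sum_jD_j=w^{-1}\dv(w\nabla\,\cdot\,),\qquad w=\Delta^{2\theta}.
\end{equation}
We put $V_\beta=\Delta^{-\theta/2}W_\beta$, so that for $\kappa>4$, $\kappa\neq8$, Theorem~\ref{thm:bounds} says $f_\beta\asymp V_\beta\Lambda_\beta$. We often drop the subscript $\beta$.

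\subsection{Clusters}

An \emph{interval} is a nonempty set of consecutive indices in $[n]=\{1,\ldots,n\}$. Let $S(I)$ be the set of links with exactly one end in the interval $I$, and let $k(I)=|S(I)|$. The number of links inside $I$ is $m(I)=(|I|-k(I))/2$. We call $I$ \emph{link-free} if $m(I)=0$, and \emph{resonant} if $k(I)$ is resonant.

The marked points cut $\R\cup\{\infty\}$ into $n$ arcs. An interval $I\ne[n]$ has two \emph{end arcs}, immediately to its left and to its right. The pair of faces containing them is the \emph{type} of $I$. The faces are the vertices of a tree whose edges are the links, and $S(I)$ is the path in this tree between the two faces of the type. So, when $k(I)\ge1$, the type and the set $S(I)$ determine each other.

Write $d_i=x_{i+1}-x_i$ for the \emph{gaps} of $x$. For $s>0$, let $\Part_s=\Part_s(x)$ be the partition of $[n]$ into maximal intervals whose inner gaps are at most $s$. Its elements are the \emph{clusters} at scale $s$. For $2\le|I|<n$, the \emph{lifetime} of $I$ is
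\[
\ell(I)=\int_0^\infty\one\{I\in\Part_s\}\,\frac{\ud s}s .
\]
A product $\Pi=\prod_{i<j}(x_j-x_i)^{c_{ij}}$ has \emph{cluster exponents} $c(I)=\sum_{i<j,\ i,j\in I}c_{ij}$, and these determine the $c_{ij}$. Let $\rho(i,j)$ be the largest gap between $x_i$ and $x_j$, with $\rho(i,i)=0$. We have $\rho(i,j)\le|x_j-x_i|\le n\rho(i,j)$, and
\begin{equation}\label{eq:log}
\log y=-\int_0^\infty\big(\one\{y\le s\}-\one\{1\le s\}\big)\frac{\ud s}s,\qquad y>0.
\end{equation}
Therefore
\begin{equation}\label{eq:cluster}
\log\Pi=O(1)-\int_0^\infty\Big(\sum_{I\in\Part_s}c(I)-c([n])\one\{1\le s\}\Big)\frac{\ud s}s .
\end{equation}

\begin{lemma}\label{lem:exponents}
For every $\kappa>0$, the cluster exponents of $W_\beta$ are $h_*(k(I))-|I|h$. If $k(G,G')\ge2$, then
\begin{equation}\label{eq:Eell}
\LE(G,G')=O(1)+\sum_{I\text{ of type }\{G,G'\}}\ell(I).
\end{equation}
For $\kappa>4$, the cluster exponents of $V_\beta$ are
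\begin{equation}\label{eq:e}
e(I)=\min_{m\ge m(I),\ m\in\mathbb Z}e(I,m),\qquad e(I,m):=m+\theta m(m-1)-\theta m|I|.
\end{equation}
If also $\kappa\ne8$, the minimizer is unique unless $I$ is resonant, in which case the minimizers are given by $|I|-2m\in\{K-2,K\}$.
\end{lemma}

\begin{proof}
For two non-adjacent arcs $J,J'$, the quantity $\exp(-\int_J\int_{J'}(s-t)^{-2})$ is a cross-ratio of their four endpoints. Its cluster exponent is $1$ on the intervals with end arcs $J,J'$, and $0$ on all others. With~\eqref{eq:cluster}, this gives~\eqref{eq:Eell}. It also shows that $W_\beta$ has exponent $-2h\,m(I)-(kh-h_*(k))=h_*(k)-|I|h$, where $k=k(I)$; note that $h_*(k)=kh$ for $k\le1$. Finally,
\[
e(I,m)=h_{|I|-2m}-|I|h-\theta|I|(|I|-1)/4 .
\]
The remaining claims follow from~\eqref{eq:increment}. Since $K>1$, negative values of $|I|-2m$ are never optimal.
\end{proof}

For $\kappa>8$ we will use two special values. If $I$ is a single link $\{j,j+1\}$, then $e(I)=1-2\theta$. If $I$ is link-free and $|I|\le K$, then $e(I)=0$.

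\subsection{Upper bounds}

\begin{proposition}\label{prop:upper}
Let $\kappa>4$, $\kappa\ne8$. Then $|f|\lesssim V\Lambda^N$. Moreover, for each resonant pair of faces $\tau$,
\begin{equation}\label{eq:upper2}
|f|\lesssim V\,(1+\LE(\tau))\prod_{\tau'\ne\tau\text{ resonant}}(1+\LE(\tau'))^N .
\end{equation}
\end{proposition}

\begin{proof}
We integrate $|\Phi|$ over the semicircles. Cut each semicircle at its top and fix one half of each. Let $i_r\in\{a_r,b_r\}$ be the real endpoint of the chosen half, and put $t_r=|u_r-x_{i_r}|/n\le\rho(a_r,b_r)$. Since $\operatorname{Im}u_r\asymp t_r$, we have
\[
|\ud u_r|\asymp\ud t_r,\qquad|u_r-x_i|\asymp\max\{t_r,\rho(i_r,i)\},\qquad|u_r-u_q|\lesssim\max\{t_r,t_q,\rho(i_r,i_q)\}.
\]
For $I\in\Part_s$, let $m_s(I)=\#\{r:i_r\in I,\ t_r\le s\}$. Every link inside $I$ is counted, so $m_s(I)\ge m(I)$. Applying~\eqref{eq:log} to each factor gives
\[
|\Phi|\prod_r|\ud u_r|\lesssim V(x)\,e^{-X}\prod_r\frac{\ud t_r}{t_r},\qquad
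X=\int_0^\infty\sum_{I\in\Part_s}\big(e(I,m_s(I))-e(I)\big)\frac{\ud s}s .
\]
Every summand in $X$ is nonnegative. It is at least a constant $c>0$ unless $m_s(I)$ is a minimizer in~\eqref{eq:e}.

Split the domain of integration into a bounded number of pieces, according to the ordering of the numbers $t_r$ among themselves and relative to the gaps. Fix a piece, and let $I_r$ be the cluster containing $i_r$ at scale $t_r$. At $s=t_r$, the number $m_s(I_r)$ jumps by one. Call $r$ \emph{free} if it jumps from one minimizer to another. Then $I_r$ is resonant, and $\int\ud t_r/t_r\le\ell(I_r)$.

If $r$ is not free, there are two possibilities. Either $m_s(I_r)$ exceeds every minimizer from $s=t_r$ up to the next gap value, or it is below every minimizer from the previous gap value up to $t_r$. (Below the smallest gap the first alternative holds, because a singleton has minimizer $0$.) Hence
\[
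X\ge\frac cN\sum_{r\text{ not free}}\min_i|\log(t_r/d_i)| ,
\]
and each non-free variable integrates to $O(1)$. The piece therefore contributes at most a constant times $V\prod_{r\text{ free}}\ell(I_r)$. By~\eqref{eq:Eell}, this proves the first bound.

For~\eqref{eq:upper2}, pick a link on the path between the two faces of $\tau$. By~\eqref{eq:COV}, we may apply a M\"obius map with a pole just left of one of its endpoints. So we may assume that this link is $\{1,b\}$ and that $d_1$ is strictly the largest gap. Every cluster of type $\tau$ then contains $b$. These clusters are thus nested, and they have the same set $S=S(I)$. For such a cluster,
\[
|I|-2m_s(I)=|S|-2\,\#\{r:\{a_r,b_r\}\in S,\ i_r\in I,\ t_r\le s\},
\]
which is nonincreasing in $s$ along the nested family. It can pass from $K$ to $K-2$ only once. So at most one free $r$ has $I_r$ of type $\tau$.
\end{proof}

The $j$-th \emph{wall} is the part of $\partial\chamber$ where $d_j=0$. It is a \emph{link wall} if $\{j,j+1\}\in\beta$. A wall point is \emph{regular} if only one gap vanishes there.

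\begin{lemma}\label{lem:apriori}
Let $\kappa>8$. Then $wf^2$ is bounded on bounded subsets of $\chamber$. Near a regular point of the $j$-th wall, $f$ is bounded, and $f=O(d_j^{1-2\theta})$ if this is a link wall.
\end{lemma}

\begin{proof}
We have $e(I,m)=(1-\theta)m-\theta m(|I|-m)$ and $m(|I|-m)\le\binom{|I|}2$. So the cluster exponents $\theta\binom{|I|}2+e(I)$ of $\Delta^\theta V$ are strictly positive whenever $|I|\ge2$, and they absorb the logarithms in Proposition~\ref{prop:upper}. This gives the first claim. The second follows from the two special values of $e(I)$, since intervals with two elements are not resonant.
\end{proof}

\subsection{Flux through the walls}

Let $N\ge2$ and $\{j,j+1\}\notin\beta$. Let $\beta_j\in\LP_{N-1}$ be obtained by deleting $j,j+1$ and linking their two partners, and let $\hat x$ be $x$ without $x_j,x_{j+1}$. Put
\[
Q_j(x)=f_{\beta_j}(\hat x)\prod_{i\ne j,j+1}|x_i-x_j|^{-\theta},\qquad\partial_j^\perp=\tfrac12(\partial_{j+1}-\partial_j).
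\]
For $\kappa\in(4,8)$, \cite[Corollary~2.13]{FLPW24} states that $d_j^{2h}\LF_\beta(x)\to\LF_{\beta_j}(\hat x)$ as $x_j,x_{j+1}$ tend to a common point between their neighbors. Equivalently,
\begin{equation}\label{eq:ASY}
d_j^{2\theta-1}f_\beta(x)\longrightarrow Q_j/\hat C,\qquad\theta\in(\tfrac12,1).
\end{equation}
For $\theta<1/2$, this is no longer the leading term of $f_\beta$. It survives as the leading term of the normal derivative.

\begin{lemma}\label{lem:flux}
Let $\theta\in(0,1)$ and $\{j,j+1\}\notin\beta$. Locally uniformly along the regular part of the $j$-th wall,
\[
\lim_{d_j\to0}d_j^{2\theta}\,\partial_j^\perp f_\beta=-\frac{\Gamma(1-\theta)\Gamma(2\theta)}{\Gamma(\theta)}\,Q_j .
\]
\end{lemma}

\begin{proof}
Write $d=d_j$ and $\omega=e^{\pi i/4}$. Parameterize the two paths ending at $x_j$ and $x_{j+1}$ by $t_1,t_2\in(0,1)$, so that they begin as the segments $x_j-\bar\omega t_1$ and $x_{j+1}+\omega t_2$. Choose all paths with straight end segments and smooth in $x$ up to $d=0$. At $d=0$, the two distinguished paths should meet only at their starting point, and the others should stay disjoint from them and from each other. Integrating out the other variables gives
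\[
f_\beta=\iint\Psi_d\,g\,\ud t_1\ud t_2,\qquad
\Psi_d=(t_1t_2)^{-\theta}(d+\bar\omega t_1)^{-\theta}(d+\omega t_2)^{-\theta}(d+\bar\omega t_1+\omega t_2)^{2\theta}.
\]
Here $g=g(t_1,t_2,x)$ is continuous for $t_1,t_2\in[0,1)$, smooth in $x$ up to $d=0$, and analytic in $\theta$. It and its first $x$-derivatives are $O((1-t_1)^{-\theta}(1-t_2)^{-\theta})$.

The region $t_1,t_2\ge1/2$ contributes $O(1)$ to $\partial_j^\perp f_\beta$. In the region $t_1\le\min\{t_2,1/2\}$,
\[
|\Psi_d|\lesssim(t_1t_2)^{-\theta}(d+t_1)^{-\theta},\qquad|\partial_d\Psi_d|\lesssim(t_1t_2)^{-\theta}(d+t_1)^{-\theta-1}.
\]
By the first bound, the term in which the derivative falls on $g$ is $o(d^{-2\theta})$. For the other term, substitute $t_1=sd$ and use dominated convergence. After multiplication by $d^{2\theta}$, it converges locally uniformly to
\[
-\theta\,\omega^\theta\int_0^\infty s^{-\theta}(1+\bar\omega s)^{-\theta-1}\ud s\int_0^1g(0,t,x)\,\ud t .
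\]
The remaining region is symmetric. So the limit exists and is real-analytic in $\theta\in(0,1)$.

For $\theta>1/2$, integrating in $d$ and comparing with~\eqref{eq:ASY} identifies the limit as $(1-2\theta)Q_j/\hat C$. By the reflection formula, $(1-2\theta)/\hat C=-\Gamma(1-\theta)\Gamma(2\theta)/\Gamma(\theta)$. Analyticity extends the identity to all $\theta\in(0,1)$.
\end{proof}

\section{Positivity for $\kappa>8$}\label{sec:pos}

In this section and the next, $\kappa>8$, so that $\theta\in(0,1/2)$ and $K>2$.

\subsection{A maximum principle}

The next lemma requires no boundary condition at multiple collisions.

\begin{lemma}\label{lem:max}
Let $v>0$ be smooth on $\chamber$, and let $a=v^2w$. Let $\phi\ge0$ be a function on $\chamber$ that is locally the positive part of a smooth function. Assume the following.
\begin{itemize}
\item[\textnormal{(a)}] $\dv(a\nabla\phi)\ge0$ on $\{\phi>0\}$.
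\item[\textnormal{(b)}] Each regular point of the $j$-th wall, for every $j$, has a neighborhood in which either $\phi=0$, or $v$ and $\phi$ are bounded and $d_j^{2\theta}\partial_j^\perp\phi\ge-o(1)$ on $\{\phi>0\}$, uniformly as $d_j\to0$.
\item[\textnormal{(c)}] $a\phi^2$ is bounded on bounded sets.
\item[\textnormal{(d)}] $\phi$ has bounded support, or is invariant under translations and dilations.
\end{itemize}
Then $\phi$ is constant.
\end{lemma}

\begin{proof}
Choose a smooth, compactly supported $\eta\ge0$ with $\nabla\eta\cdot\nabla\phi=0$. In the first case of (d), take $\eta=1$ on a large ball. In the second, take a nonzero function of the barycenter $\bar x$ and of the distance $|x-\bar x\one|$ to the diagonal.

The non-regular wall points lie in a finite union $\Sigma$ of subspaces of codimension two. Hence there are Lipschitz logarithmic cutoffs $\chi$, vanishing near $\Sigma$, with $\chi\to1$ off $\Sigma$ and $\int\eta|\nabla\chi|^2\,\ud x\to0$. The vector field $Y=\eta\chi^2a\phi\nabla\phi$ is locally Lipschitz in $\chamber$. By (a),
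\[
\dv Y\ge\tfrac12\eta\chi^2a|\nabla\phi|^2-2\eta\,a\phi^2|\nabla\chi|^2\qquad\text{almost everywhere.}
\]
Integrate over $\{\min_jd_j>\delta\}$. By (b), the outward flux of $Y$ is at most $o(1)$ as $\delta\to0$. Thus
\[
\int\eta\chi^2a|\nabla\phi|^2\le4\int\eta\,a\phi^2|\nabla\chi|^2 .
\]
By (c), the right side tends to zero as $\chi\to1$. So $\nabla\phi=0$ where $\eta>0$, and by (d) everywhere.
\end{proof}

\subsection{A supersolution}

We need a positive supersolution with the homogeneity $Np$ of $f_\beta$. Define
\begin{equation}\label{eq:v}
v(x)=\begin{cases}\prod_{\{a,b\}\in\beta}|x_b-x_a|^{p},&\text{if }p>0,\\[2pt]|x-\bar x\one|^{Np},&\text{if }p\le0.\end{cases}
\end{equation}

\begin{lemma}\label{lem:super}
We have $Lv\le0$ on $\chamber$.
\end{lemma}

\begin{proof}
For $p\le0$, the radial part of $L$ gives
\[
Lv=Np\,\big(Np+n-3+\theta n(n-1)\big)\,\frac{v}{|x-\bar x\one|^2},
\]
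and the bracket equals $3(N-1)(1+\theta N)\ge0$.

Let $p>0$. Fix $j$, let $j'$ be its partner, and put $A=1/(x_j-x_{j'})$. The second derivative and the term $i=j'$ contribute $p(p-1+2\theta)A^2$ to $D_jv/v$. Another link $\{i,i'\}$, with $B=1/(x_j-x_i)$ and $B'=1/(x_j-x_{i'})$, contributes
\[
\theta p\,\big(A(B+B')-BB'\big)=\theta p\,\big(A^2-(A-B)(A-B')\big).
\]
The multiples of $A^2$ cancel, since $p-1+2\theta+(N-1)\theta=0$. What remains is
\[
\frac{D_jv}v=-\theta pA^2\sum_{\{i,i'\}\ne\{j,j'\}}\frac{(x_{j'}-x_i)(x_{j'}-x_{i'})}{(x_j-x_i)(x_j-x_{i'})} .
\]
Each fraction is positive because the links do not cross.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sign}}

Analyticity on $(4,\infty)$ and the vanishing at $\kappa=8$ follow from~\eqref{eq:line}. The statements for $\kappa<8$ are~\cite[Theorem~1.5]{FLPW24}. Since $\hat C$ has the sign of $\nu$, it remains to prove that $f_\beta>0$ for $\kappa>8$.

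We use induction on $N$. For $N=1$, $f_\beta$ is a Beta integral. Let $N\ge2$. By Lemma~\ref{lem:flux} and the induction hypothesis,
\begin{equation}\label{eq:source}
\lim_{d_j\to0}d_j^{2\theta}\partial_j^\perp f<0\qquad\text{at the regular points of every non-link wall.}
\end{equation}
Fix $\epsilon>0$, take $v$ from~\eqref{eq:v}, and let $\phi=(-f/v-\epsilon)_+$. We check the hypotheses of Lemma~\ref{lem:max}.

On $\{\phi>0\}$ we have $f<0$. Hence, by~\eqref{eq:L} and Lemma~\ref{lem:super},
\[
\dv(a\nabla\phi)=w\,(fLv-vLf)=wfLv\ge0 .
\]
Near a regular point of a link wall, $f=O(d_j^{1-2\theta})$ and $v\asymp d_j^{\max(p,0)}$. As $\max(p,0)<1-2\theta$, we get $f/v\to0$, so $\phi=0$ there. Near a regular point of a non-link wall, $v$ is smooth and positive up to the wall and $f$ is bounded, so (b) follows from~\eqref{eq:source}. Condition (c) follows from $a\phi^2\le wf^2$ and Lemma~\ref{lem:apriori}. Finally, $\phi$ is invariant under translations and dilations.

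So $\phi$ is constant. Every link pattern has a link wall, so this constant is zero. Letting $\epsilon\to0$ gives $f\ge0$. There is also a non-link wall, so $f\not\equiv0$ by~\eqref{eq:source}. The strong maximum principle gives $f>0$. \qed

\section{Lower bounds for $\kappa>8$}\label{sec:lower}

Throughout this section $N\ge2$. On the set where all gaps are $\gtrsim r$, the drift of $L$ is $O(1/r)$, so Harnack's inequality~\cite{GT01} holds at scale $r$ with uniform constants. We write $B(y,r)$ for the intersection of a Euclidean ball with $\chamber$, and set $R=2n^2$.

\subsection{Two local estimates}

Let $D=n+\theta n(n-1)$. Direct computation gives, for $y\in\overline\chamber$, $z\in\chamber$, and $\gamma\in\R$,
\begin{align}
L|z-y|^2&=2n+4\theta\sum_{i<l}\Big(1-\frac{y_l-y_i}{z_l-z_i}\Big)\le2D,\label{eq:Lrad}\\
Ld_j^\gamma&=2\gamma(\gamma-1+2\theta)d_j^{\gamma-2}-2\theta\gamma\,q_j\,d_j^\gamma,\qquad q_j=\sum_{i\ne j,j+1}\frac1{(z_j-z_i)(z_{j+1}-z_i)}\ge0.\label{eq:Lgap}
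\end{align}
The first estimate turns the flux through a wall into a lower bound.

\begin{lemma}\label{lem:source}
Suppose that $\{j,j+1\}\notin\beta$ and that $r=d_j$ is a smallest gap of $x$. If $f\ge m\ge0$ on $B(x,r)$, then
\[
f(x)-m\gtrsim r^{1-2\theta}Q_j(x).
\]
\end{lemma}

\begin{proof}
By scaling, assume $r=1$. Let $y$ be obtained from $x$ by moving $x_j,x_{j+1}$ to their midpoint. For a small constant $\delta<1/4$, consider on $B(y,\delta)\subset B(x,1)$ the barrier
\[
b(z)=\delta^2-|z-y|^2+\tfrac D2\,d_j(z)^2-d_j(z)^{1-2\theta}.
\]
If $\delta$ is small enough, then~\eqref{eq:Lgap} gives $Ld_j^2\ge4$ and $Ld_j^{1-2\theta}\le0$ there. So $Lb\ge0$ by~\eqref{eq:Lrad}. Also $b\le0$ on the sphere $|z-y|=\delta$, and $d_j^{2\theta}\partial_j^\perp b\to-(1-2\theta)$ at the wall.

By Harnack's inequality for $f_{\beta_j}$, we have $Q_j\asymp Q_j(x)$ on the part of the wall in this ball. By Lemma~\ref{lem:flux}, for a small constant $c>0$ and any $\epsilon>0$, the function
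\[
\phi=\big(c\,Q_j(x)\,b-(f-m)-\epsilon\big)_+ ,
\]
extended by zero outside $B(y,\delta)$, satisfies Lemma~\ref{lem:max} with $v=1$. So $f-m\ge c\,Q_j(x)\,b$ on $B(y,\delta)$. We have $b\ge\delta^2/2$ at a point of the segment $[y,x]$ at a fixed small distance from $y$. A Harnack chain for $f-m$ from that point to $x$ finishes the proof.
\end{proof}

The second estimate allows certain clusters to be shrunk by an arbitrary amount.

\begin{lemma}\label{lem:shrink}
Suppose that each gap of $y\in\chamber$ either equals $r$ or exceeds $5Rr$, and that each cluster in $\Part_r(y)$ is link-free or a single link. Let $J$ be the set of $j$ such that $\{j,j+1\}$ is one of these single links. If $f\ge m\ge0$ on $B(y,2Rr)$, then
\[
f(z)-m\gtrsim(f(y)-m)\prod_{j\in J}\big(d_j(z)/r\big)^{1-2\theta},\qquad z\in B(y,Rr).
\]
\end{lemma}

\begin{proof}
Assume $r=1$. On the closure of $B(y,1/4)$, the claim is Harnack's inequality. On the annulus $1/4<|z-y|<2R$, let
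\[
\pi(z)=\prod_{j\in J}d_j(z)^{1-2\theta},\qquad E(z)=e^{-\mu|z-y|^2},\qquad b=\pi\,\big(E-e^{-4\mu R^2}\big).
\]
The long gaps stay above $1$ in this annulus. So the only link walls that it meets are those with $j\in J$, and $q_j\lesssim1$ for $j\in J$. The pairs $\{j,j+1\}$, $j\in J$, are disjoint, so~\eqref{eq:Lgap} gives $L\pi\ge-C\pi$ for a constant $C$. Moreover,
\[
2\nabla\log\pi\cdot\nabla E=-4\mu(1-2\theta)E\sum_{j\in J}\Big(1-\frac{d_j(y)}{d_j(z)}\Big)\ge-4\mu nE .
\]
Together with~\eqref{eq:Lrad}, this gives
\[
Lb\ge\pi E\,\big(4\mu^2|z-y|^2-(2D+4n)\mu-C\big)\ge0
\]
for a large constant $\mu$.

The barrier $b$ vanishes on the outer sphere and on the link walls. It is smooth up to the regular points of the other walls, where~\eqref{eq:source} holds. On the inner sphere, $c\,(f(y)-m)\,b\le f-m$ for a small constant $c$. Apply Lemma~\ref{lem:max}, with $v=1$, to $(c\,(f(y)-m)\,b-(f-m)-\epsilon)_+$ extended by zero outside the annulus. We get $f-m\ge c\,(f(y)-m)\,b$ on the annulus, and $b\gtrsim\pi$ for $|z-y|\le R$.
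\end{proof}

\subsection{Choosing a wall}

A \emph{hierarchy} $\T$ is a maximal family of intervals in which any two are nested or disjoint. A configuration is \emph{adapted} to $\T$ if all its clusters belong to $\T$. There are finitely many hierarchies, and every configuration is adapted to one of them.

Fix $\T$ and a set $\LI\subset\T$ of resonant intervals of pairwise distinct types, which we call \emph{marked}. If there are no resonant intervals, then $\LI=\emptyset$. An interval of $\T$ is
\begin{itemize}
\item \emph{good} if it is unmarked, and is either a single link or link-free with at most $K$ elements;
\item \emph{critical} if it is marked, link-free, and has exactly $K$ elements.
\end{itemize}
Singletons are good, and $[n]$ is not. Given $j$, write $\hat I=I\setminus\{j,j+1\}$, and let $k'$ count crossing links for the pattern $\beta_j$.

\begin{lemma}\label{lem:wall}
Let $C\in\T$ be not good, and let $\T_C$ consist of the members of $\T$ that contain $C$ or are disjoint from $C$. There is $j$, with $j,j+1\in C$ and $\{j,j+1\}\notin\beta$, such that:
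\begin{itemize}
\item[\textnormal{(i)}] $h_*(k'(\hat I))=h_*(k(I))$ for all $I\in\T_C$;
\item[\textnormal{(ii)}] the intervals $\hat I$, for marked $I\in\T_C$, are resonant for $\beta_j$ and have pairwise distinct types. Here $I=C$ is left out if $C$ is critical.
\end{itemize}
\end{lemma}

\begin{proof}
In all cases $|C|\ge3$. Suppose first that $C$ contains a link. Then it contains a link $\{i,i+1\}$ and a neighbor of it, say $i+2$. Take $j=i+1$. Passing to $\beta_j$ deletes this link and moves the end of another link from $i+2$ to $i$. This preserves all the sets $S(I)$, $I\in\T_C$.

Now let $C$ be link-free, with $k=|C|$. Then $k>K$, or $k=K$ and $C$ is critical. Let $\lambda_1,\ldots,\lambda_k$ be the links ending in $C$, in order. They form a path $P_0,P_1,\ldots,P_k$ in the tree of faces. For $I\in\T_C$, the path $S(I)$ shares with it a set of edges $\lambda_{l+1},\ldots,\lambda_{l'}$. When this set is nonempty, call $[l,l']$ the \emph{span} of $I$. Replace each $I\supset C$ by its complement. The resulting sets are pairwise nested or disjoint, and $\lambda_i\in S(I)$ exactly when the far end of $\lambda_i$ lies in the set attached to $I$. Hence any two spans are nested or have disjoint interiors.

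\smallskip
\emph{Effect of a choice.} For $1\le i<k$, let $j,j+1$ be the ends of $\lambda_i,\lambda_{i+1}$ in $C$. In $\beta_j$ these two links become one, which crosses $\hat I$ if exactly one of them crossed $I$. So $k'(\hat I)=k(I)-2$ if $i$ is interior to the span of $I$, and $k'(\hat I)=k(I)$ otherwise. Two intervals of distinct types acquire the same type only if their sets $S$ differ exactly by $\{\lambda_i,\lambda_{i+1}\}$. In that case their types are $\{P_{i-1},G\}$ and $\{P_{i+1},G\}$ for some face $G$. Call $i$ a \emph{conflict} if two marked intervals of $\T_C$ have such types.

Call $I\in\T_C$ \emph{weak} if $k(I)\le K$ and its span has length at least two and is not $[0,k]$. Suppose that $i$ is not a conflict and is not interior to a weak span. If $k(I)$ drops by two, then either $k(I)>K$, or $k(I)=k=K$ and $I$ has the type of the critical interval $C$. In both cases (i) follows from~\eqref{eq:increment}. For marked $I$, the first case gives $k(I)-2\ge K$ by parity, and the second forces $I=C$. So (ii) holds too. It remains to find such an $i$.

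\smallskip
\emph{A planarity argument.} For each $I\in\T_C$, draw a semicircle in the lower half-plane enclosing exactly the points of $I$, all these semicircles being disjoint. For $0\le l<l'\le k$, let $\sigma_{l,l'}$ be a semicircle in the lower half-plane enclosing exactly the ends of $\lambda_{l+1},\ldots,\lambda_{l'}$ in $C$, and disjoint from the previous ones. It joins $P_l$ to $P_{l'}$. A conflict $i$ gives a closed curve $\Gamma_i$, made of $\sigma_{i-1,i+1}$, the semicircles of the two marked intervals, and paths inside the faces $P_{i-1},P_{i+1},G$. Note that $k(G,P_{i\pm1})$ is at least $K$ and has the parity of $K$.

Two closed curves in the plane cannot meet in just one transversal crossing. This has two consequences.

First, $i$ and $i+1$ are not both conflicts. Otherwise, $\sigma_{i-1,i+1}$ and $\sigma_{i,i+2}$ cross once, so $\Gamma_i$ and $\Gamma_{i+1}$ must visit a common face. Their faces are $P_{i-1},P_{i+1},G$ and $P_i,P_{i+2},G'$. Now $G=G'$ is excluded by parity. The coincidences $G\in\{P_i,P_{i+2}\}$ and $G'\in\{P_{i-1},P_{i+1}\}$ are excluded since $K>1$.

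Second, an endpoint of a weak span is not a conflict. Suppose that the weak interval $I$ has span $[i,l]$ and that $i$ is a conflict; the other endpoint is symmetric. Form a closed curve from the semicircle of $I$, from $\sigma_{i,l}$, and from two paths in $\HH$ that follow the parts of the tree path $S(I)$ before $P_i$ and after $P_l$. Since $l\ge i+2$, the arc $\sigma_{i,l}$ crosses $\sigma_{i-1,i+1}$ once. So this curve shares a face with $\Gamma_i$. It does not visit $P_{i\pm1}$, so $G$ lies on the tree path $S(I)$. But $P_{i+1}$ is an interior vertex of that path. Hence $k(G,P_{i+1})<k(I)\le K$, a contradiction.

If there is a weak interval, take a maximal weak span and an endpoint $i\in\{1,\ldots,k-1\}$ of it. This $i$ is not interior to any weak span and is not a conflict. If there is no weak interval, one of $i=1,2$ works, because $k\ge3$.
\end{proof}

\subsection{The induction step}

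In this subsection, we assume that $f_{\beta'}\gtrsim V_{\beta'}\Lambda_{\beta'}$ for all $\beta'\in\LP_{N-1}$. Write $\Lambda_\LI(x)=\prod_{I\in\LI}(1+\ell(I))$.

\begin{lemma}\label{lem:reduce}
Let $x$ be adapted to $\T$, with smallest gap $r$, and suppose that $C\in\Part_r(x)$ is not good. With $j$ from Lemma~\ref{lem:wall},
\[
r^{1-2\theta}Q_j(x)\gtrsim V(x)\Lambda_{\LI'}(x),
\]
where $\LI'=\LI\setminus\{C\}$ if $C$ is critical, and $\LI'=\LI$ otherwise.
\end{lemma}

\begin{proof}
Since $d_j=r$ is a smallest gap, $|x_i-x_j|\asymp|x_i-x_{j+1}|$ for $i\ne j,j+1$. Hence
\[
\Delta(x)^{\theta/2}\,r^{1-2\theta}Q_j(x)\asymp r^{-2h}\Delta(\hat x)^{\theta/2}f_{\beta_j}(\hat x)\gtrsim r^{-2h}\,W_{\beta_j}(\hat x)\,\Lambda_{\beta_j}(\hat x).
\]
If three gaps of $x$ merge into one gap of $\hat x$, replace their sum by their maximum. This changes the right side by a bounded factor. The clusters of $\hat x$ at a scale $s\ge r$ are then exactly the $\hat I$ with $I\in\Part_s(x)$, and all these $I$ belong to $\T_C$.

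By~\eqref{eq:cluster}, Lemma~\ref{lem:exponents}, and Lemma~\ref{lem:wall}(i), we get $r^{-2h}W_{\beta_j}(\hat x)\asymp W_\beta(x)$. By~\eqref{eq:Eell} and Lemma~\ref{lem:wall}(ii), we get $\Lambda_{\beta_j}(\hat x)\gtrsim\Lambda_{\LI'}(x)$. Here we used that marked intervals strictly inside $C$ have lifetime zero.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $x$ be adapted to $\T$.
\begin{itemize}
\item[\textnormal{(a)}] If no interval is critical, then $f(x)\gtrsim V(x)\Lambda_\LI(x)$.
\item[\textnormal{(b)}] Let $C$ be critical, and let $r$ be the largest gap inside $C$. If all gaps not inside $C$ exceed $5Rre^T$ for some $T\ge0$, then $f(x)\gtrsim T\,V(x)\Lambda_{\LI\setminus\{C\}}(x)$.
\end{itemize}
\end{proposition}

\begin{proof}
For $s>0$, let $x^s$ denote a configuration with gaps $\max\{d_i,s\}$. It is adapted to $\T$, and it has the same clusters as $x$ at all scales at least $s$.

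(a) Let $r$ be the smallest scale at which $x$ has a cluster that is not good. Since there are $n-1$ gaps, for some $r_0=r(5R)^{-i}$ with $1\le i\le n$ there is no gap in $(r_0,5Rr_0]$. Place $y=x^{r_0}$ so that $y_1=x_1$. Then $|x-y|<Rr_0$, and all clusters at scales up to $r_0$ are good. Lemma~\ref{lem:shrink}, with $m=0$, gives
\[
f(x)\gtrsim f(y)\prod_{j\in J}(d_j/r_0)^{1-2\theta}.
\]
By~\eqref{eq:cluster} and the two special values of $e(I)$, the last product is comparable to $V(x)/V(y)$. Since $r_0\asymp r$, Harnack's inequality gives $f(y)\asymp f(x^r)$, and also $V(y)\asymp V(x^r)$. No marked interval is a cluster below scale $r$, so $\Lambda_\LI(x^r)=\Lambda_\LI(x)$.

It thus suffices to prove the claim for $x^r$. This configuration has smallest gap $r$, and it has a cluster at scale $r$ that is not good. The claim follows from Lemma~\ref{lem:source}, with $m=0$, and Lemma~\ref{lem:reduce}.

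(b) For $r\le s\le re^T$, place $x^s$ so that the leftmost point of $C$ stays fixed. Let $y\in\overline\chamber$ be the configuration with the same position of that point, with zero gaps inside $C$, and with the other gaps of $x$. For $s\ge r$, put
\[
m(s)=\inf_{B(y,n^2s)}f\ \ge0 .
\]
We have $x\in B(y,n^2r)$, and for $r\le s\le re^T$,
\[
B(y,n^2s)\subset B(x^s,Rs)\subset B(x^s,2Rs)\subset B(y,5n^2s).
\]
Every subinterval $I$ of $C$ has $e(I)=0$, so $V(x^s)\asymp V(x)$. Also $\Lambda_{\LI\setminus\{C\}}(x^s)=\Lambda_{\LI\setminus\{C\}}(x)$. Apply Lemma~\ref{lem:shrink} (with $J=\emptyset$), Lemma~\ref{lem:source}, and Lemma~\ref{lem:reduce} at $x^s$, with $m=m(5s)$. This gives
\[
m(s)-m(5s)\gtrsim f(x^s)-m(5s)\gtrsim V(x)\Lambda_{\LI\setminus\{C\}}(x).
\]
Summing over $s=5^ir$ with $0\le i\le T/\log5$ proves the claim.
\end{proof}

\section{Finishing the proof of Theorem~\ref{thm:bounds}}\label{sec:finish}

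In each case we use induction on $N$. For $N=1$, $\LF_\beta=\nu(x_2-x_1)^{-2h}$, and there is nothing to prove.

\subsection{The case $\kappa>8$ without resonances}

If $\kappa>8$ and $\kappa\notin\{12,16,\ldots,4N\}$, then $\Lambda\equiv1$. The upper bound is Proposition~\ref{prop:upper}. The lower bound is Proposition~\ref{prop:lower}(a) with $\LI=\emptyset$.

\subsection{The resonant case}

Let $\kappa=4K$ with an integer $3\le K\le N$. The bounds obtained so far each control part of the logarithmic factor. We combine them using the local structure of period integrals.

We use the regularity and monodromy theorems for the Gauss--Manin connection~\cite[Theorem~II.7.9 and Sections~III.1--III.2]{Del70}, \cite{Kat70}, in the following form. Consider a smooth algebraic family of complex varieties that is topologically locally trivial, and integrate a regular algebraic relative form of top degree over a flat family of compact cycles. Suppose that a polydisc with the coordinate hyperplanes $\zeta_I=0$, $I\in Z$, removed is mapped into the base by a rational map regular there. Then, near its center, the integral is a finite sum of terms
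\[
\psi(\zeta)\prod_{I\in Z}\zeta_I^{a_I}(\log\zeta_I)^{b_I},\qquad a_I\in\mathbb Q,\quad b_I\in\mathbb Z_{\ge0},\quad\psi\text{ holomorphic at the center}.
\]
This applies to $f$. Indeed, $\theta=1/K$, so $\Phi\,\ud u_1\cdots\ud u_N$ is an algebraic form on an unramified cyclic cover of the space of distinct complex points $(x,u)$. The Pochhammer contours lift to a compact cycle there.

\smallskip
\emph{Coordinates.} Fix a hierarchy $\T$, which is a binary tree. For $I\in\T$ with $|I|\ge2$, let $d_I$ be the gap between its two children. Normalize $x_1=0$ and $d_{[n]}=1$, and put $\zeta_I=d_I/d_{I^+}$ for $I\neq[n]$, where $I^+$ is the parent of $I$. The adapted configurations then form the cube $(0,1]^{n-2}$, and $\ell(I)=\log(1/\zeta_I)$. Each difference $x_j-x_i$ is a monomial in $\zeta$ times a polynomial that is at least $1$ on the closed cube.

By compactness, it suffices to prove that $f/V\asymp\Lambda$ near each point $\zeta^0$ of the closed cube. Let $Z=\{I:\zeta^0_I=0\}$. If $Z$ is empty, this is Theorem~\ref{thm:sign}. Otherwise, we have a convergent expansion
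\begin{equation}\label{eq:expansion}
\frac fV=\sum_{a,b}c_{a,b}\big((\zeta_I)_{I\notin Z}\big)\prod_{I\in Z}\zeta_I^{a_I}\ell(I)^{b_I}.
\end{equation}
The $c_{a,b}$ are analytic, the $a_I$ are bounded below and have a common denominator, and the $b_I$ are bounded.

\smallskip
\emph{Upper bound.} Take $Y\subset Z$. Freeze the coordinates outside $Y$ at positive values, and let $\ell(I)=\mu_It$ for $I\in Y$, with arbitrary $\mu_I>0$ and $t\to\infty$. By Proposition~\ref{prop:upper} and~\eqref{eq:Eell}, $f/V$ grows at most polynomially in $t$. Taking $Y$ to be a singleton shows that no $a_I$ is negative. So the terms with $a_I=0$ for all $I\in Y$ form a polynomial in $(\ell(I))_{I\in Y}$, and the sum of the others tends to zero.

If $Y$ is a single non-resonant interval, then $f/V=O(1)$, so this polynomial is constant. If all intervals in $Y$ have the same resonant type, then $f/V=O(t)$ by~\eqref{eq:upper2}, so the polynomial has degree at most one. The frozen coordinates range over an open set, and expansions of the form~\eqref{eq:expansion} are unique. Hence these restrictions hold term by term. That is, in each nonzero term, the logarithms of the coordinates with $a_I=0$ include at most one factor of each resonant type, and no non-resonant factor.

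Call $\LI\subset Z$ a \emph{transversal} if it consists of one interval of each resonant type that occurs in $Z$. By~\eqref{eq:Eell}, near $\zeta^0$,
\[
\Lambda\asymp\sum_{\LI\text{ transversal}}\ \prod_{I\in\LI}\ell(I).
\]
A positive power of $\zeta_I$ absorbs any power of $\ell(I)$. Therefore there are constants $c_\LI$ such that
\begin{equation}\label{eq:leading}
\frac fV=\sum_{\LI\text{ transversal}}c_\LI\prod_{I\in\LI}\ell(I)+o(\Lambda),\qquad\text{as }\zeta\to\zeta^0 .
\end{equation}
This proves the upper bound near $\zeta^0$.

\smallskip
\emph{Lower bound.} It remains to show that every $c_\LI$ is positive. Mark the intervals of the transversal $\LI$. Keep $\zeta_I=\zeta_I^0$ for $I\notin Z$, put $\ell(I)=t$ for $I\in Z\setminus\LI$, and put $\ell(I)=t^2$ for $I\in\LI$. If there are critical intervals, pick one of them, $C$, and put $\ell(C)=t^3$ instead. By~\eqref{eq:leading},
\[
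\frac f{V\Lambda_\LI}\longrightarrow c_\LI,\qquad\text{as }t\to\infty .
\]
If there is no critical interval, Proposition~\ref{prop:lower}(a) shows that $c_\LI>0$. Otherwise, every gap not inside $C$ is at least $d_C\,e^{t^3-O(t^2)}$. So Proposition~\ref{prop:lower}(b) applies with $T=t^3/2=\ell(C)/2$, and again $c_\LI>0$. This completes the case $\kappa>8$.

\subsection{The case $\kappa<8$}

Let $\kappa<8$ and $\nu>0$. By~\eqref{eq:meander}, $\LF_\beta\asymp\LZ^{(N)}:=\sum_{\alpha\in\LP_N}\LZ_\alpha$. Here $h_*(k)$ equals $0$ for even $k$ and $h$ for odd $k$. Comparing cluster exponents shows that, for every $\beta$,
\[
W_\beta=W^{(N)}:=\prod_{i<j}(x_j-x_i)^{2h(-1)^{j-i}}.
\]
For $\kappa\in(4,8)$, the upper bound is Proposition~\ref{prop:upper}. For $\kappa\le4$, we have $\LZ_\alpha\le\prod_{\{a,b\}\in\alpha}|x_b-x_a|^{-2h}$ by~\cite[Theorem~1.1]{PW19}. This is at most $W_\alpha=W^{(N)}$ by~\eqref{eq:W}, because $kh\ge h_*(k)$.

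For the lower bound, let $d_j$ be a smallest gap, and normalize $x_j=-1/2$ and $x_{j+1}=1/2$. Let $\eta$ be a chordal $\SLE_\kappa$ between these two points. The cascade relation (\cite[Proposition~3.5]{PW19} and~\cite[Lemma~4.7]{FLPW24}) states that, for $\alpha\ni\{j,j+1\}$, the value $\LZ_\alpha(x)$ is the expectation of $\LZ_{\alpha/\{j,j+1\}}(\HH\setminus\eta;\hat x)$ on the event that $\eta$ separates no linked points. With a fixed positive probability, $\eta$ stays in the unit half-disc. On this event, let $\Omega$ be the unbounded component of $\HH\setminus\eta$.

The other marked points satisfy $|x_i|\ge3/2$. By domain monotonicity and the map $z\mapsto z+1/z$, the boundary Poisson kernels $H_\Omega(x_i,x_l)$ are comparable to $|x_i-x_l|^{-2}$. The induction hypothesis and conformal covariance then give
\[
\LZ^{(N-1)}(\Omega;\hat x)\gtrsim\prod_{\substack{i<l\\ i,l\notin\{j,j+1\}}}H_\Omega(x_i,x_l)^{-h(-1)^{l-i}}\asymp W^{(N-1)}(\hat x)\asymp W^{(N)}(x).
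\]
Summing the cascade relation over $\alpha\ni\{j,j+1\}$ yields $\LZ^{(N)}\gtrsim W^{(N)}$. This finishes the proof of Theorem~\ref{thm:bounds}. \qed

\end{document}
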